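# Efficient maximum likelihood inference for mixtures of symmetric distributions under log-concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mixtures of $k\ge2$ translates of an unknown zero-symmetric log-concave density. Our estimator maximizes the likelihood jointly over the mixing probabilities, the locations and the density, and has no tuning parameter. We prove that it estimates the mixture parameters and the distribution function of the component at rate $\sqrt n$, with a Gaussian limit that attains the semiparametric efficiency bound. We also prove that the profile likelihood ratio is asymptotically chi-square. The results hold for every $k$ and almost every value of the mixture parameters. They require a lower bound on the curvature of the log-density and conditions on its tails, but no smoothness. The main step is a theorem of Kiefer–Wolfowitz type for data with unobserved labels.

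## 1 Introduction

Suppose that $X_1,\dots,X_n$ are independent observations from the density
$$g_0(x)=\sum_{j=1}^k\pi_j^0f_0(x-u_j^0),\tag{1.1}$$
where $k\ge2$ is known. The mixing probabilities, the locations and the zero-symmetric density $f_0$ are unknown. This model, introduced by Bordes et al. (2006) and Hunter et al. (2007), replaces the Gaussian mixture with equal variances when the shape of the components is in doubt.

Those authors showed that two components are identifiable when $\pi_1^0\ne1/2$, and estimated the parameters by minimizing a measure of asymmetry. The estimator of Hunter et al. (2007) and the Fourier estimator of Butucea and Vandekerkhove (2014) are asymptotically normal under regularity conditions, but their criteria do not adapt to $f_0$. The minimum profile Hellinger distance method of Wu et al. (2017) aims at efficiency and needs a preliminary density estimate.

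Balabdaoui and Doss (2018) removed tuning parameters by assuming that $f_0$ is log-concave. For $k=2$ they insert preliminary estimates of the mixture parameters in the likelihood, maximize over the density, and obtain the rate $n^{-2/5}$ in $L_1$. They set aside joint maximization because the likelihood is not concave, and is even discontinuous in the locations. Pu and Arias-Castro (2017) gave an EM algorithm for a closely related joint problem, without large-sample theory. For a single component, Laha (2019) obtained the rate $n^{-2/5}$ for the joint maximum likelihood estimator (MLE) of the center.

Here we give the limit theory of the joint maximizer in (1.1), which we call the *full MLE*. Under the conditions of Section 2,

- its estimator of the mixture parameters is asymptotically normal and efficient;
- its estimator of the component distribution function is $\sqrt n$-consistent in the supremum norm, and efficient as a process;
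- the profile likelihood ratio has a chi-square limit, so tests and confidence regions need no variance estimate.

Unlike the symmetric location model, (1.1) is not adaptive. Efficiency therefore depends on a score equation in the least favorable direction for the density. That direction has no closed form and may have jumps, and moving the fitted log-density along it destroys concavity. We recover the equation from a comparison between the fitted distribution function and a weighted empirical one.

For directly observed data, such comparisons are due to Kiefer and Wolfowitz (1976), Balabdaoui and Wellner (2007) and Dümbgen and Rufibach (2009). In a mixture the weights depend on the fit, so the error at $x$ is coupled to the errors at the points $x+u_i^0-u_j^0$. For $k\ge3$, repeated shifts of this kind are typically dense in $\mathbb R$. We control the coupling by an energy estimate localized along these points.

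Our expansion of the profile likelihood has the form studied by Murphy and van der Vaart (2000). Efficiency under a convexity constraint was proved for the single index model by Kuchibhotla et al. (2017). An unpublished manuscript (2018) announces efficiency for a regression mixture with symmetric unimodal errors.

Section 2 states the assumptions and establishes existence of the estimator. Section 3 gives a preliminary rate. The efficiency theorem is in Section 4, and likelihood ratio inference is in Section 5. Section 6 concludes, and all proofs are in the Appendix.

## 2 The model and the full maximum likelihood estimator

Let $\mathcal{SLC}_1$ be the class of upper semicontinuous, zero-symmetric, log-concave densities. Let $\Theta$ be the set of $\theta=(\pi_1,\dots,\pi_{k-1},u_1,\dots,u_k)$ with $u_1\le\dots\le u_k$ and all $\pi_j\ge0$, where $\pi_k=1-\sum_{j<k}\pi_j$. Put
$$g_{\theta,f}=\sum_j\pi_jf(\cdot-u_j),\qquad L_n(\theta,f)=\sum_{i=1}^n\log g_{\theta,f}(X_i),\qquad \ell_n(\theta)=\sup_{f\in\mathcal{SLC}_1}L_n(\theta,f).$$
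A full MLE is any maximizer $(\widehat\theta_n,\widehat f_n)$ of $L_n$ over $\Theta\times\mathcal{SLC}_1$. Our results hold for every choice of maximizer.

The true value $\theta_0$ is interior to $\Theta$, and $f_0=e^{\psi_0}\in\mathcal{SLC}_1$. At a kink, $\psi_0'$ is the average of the one-sided derivatives. We write $F,F_0,\widehat F_n$ for the distribution functions of $f,f_0,\widehat f_n$. The following conditions are in force from Section 3 on.

**(A1)** The pair $(\theta_0,f_0)$ is the only one in $\Theta\times\mathcal{SLC}_1$ with $g_{\theta,f}=g_0$. The differences $u_j^0-u_i^0$, $i<j$, are distinct, and $\pi_1^0\neq1/2$ if $k=2$.

**(A2)** The density $f_0$ is positive on $\mathbb R$, $\int|\psi_0'|^pf_0<\infty$ for all $p\ge1$, and for some $c_0>0$,
$$\psi_0'(x)-\psi_0'(y)\ge c_0\{F_0(y)-F_0(x)\},\qquad x<y.$$

**(A3)** If $k\ge3$, then $|\psi_0'(x)|\to\infty$ as $|x|\to\infty$.

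Log-concavity means that $f_0\circ F_0^{-1}$ is concave, and the inequality in (A2) asks that it be strongly concave. Conditions (A2) and (A3) hold for the Gaussian density and for densities proportional to $e^{-|x|^a}$, $1<a\le2$. They hold for every positive, strongly log-concave density whose score has all moments, for example the nonsmooth $Ce^{-x^2-|x|}$. For $k=2$ they also cover the logistic and hyperbolic densities.

For $k=2$, (A1) reduces to $\pi_1^0\ne1/2$ by Theorem 2 of Hunter et al. (2007). Those authors also treated $k=3$ and conjectured almost sure identifiability in general. We include the following check that (A1) holds for almost every $\theta_0$.

**Proposition 2.1.** *If $k\ge3$ and $u_2^0-u_1^0,\dots,u_k^0-u_1^0$ are linearly independent over $\mathbb Q$, then (A1) holds.*

Given $(\theta,f)$, let $p_j(x)=\pi_jf(x-u_j)/g_{\theta,f}(x)$ be the posterior probability of the $j$th component. Let $\mathbb F_{\theta,f}$ be the distribution function that puts mass $p_j(X_i)/(2n)$ at each of the points $\pm(X_i-u_j)$, for all $i$ and $j$.

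**Proposition 2.2.** *If $n>k$, the following hold almost surely.*

- *The supremum $\ell_n(\theta)$ is attained for every $\theta$, the function $\ell_n$ is upper semicontinuous, and a full MLE exists.*
- *If $f=e^\psi$ attains $\ell_n(\theta)$, then $f$ has compact support, on which $\psi$ is piecewise linear with finitely many knots. For every even continuous $\Delta$ such that $\psi+t\Delta$ is concave for small $t>0$,*
$$\int\Delta\,d\mathbb F_{\theta,f}\le\int\Delta\,dF.\tag{2.1}$$

## 3 Consistency and a first rate of convergence

Write $H^2(p,q)=\frac12\int(\sqrt p-\sqrt q)^2$. We need a rate that is uniform over all near-maximizers.

**Theorem 3.1.** *There is a constant $K$ such that, with probability tending to one, every $(\theta,f)$ with $L_n(\theta,f)\ge L_n(\theta_0,f_0)-n^{1/5}$ satisfies*
$$|\theta-\theta_0|+H(f,f_0)+H(g_{\theta,f},g_0)\le Kn^{-2/5}.$$

We call $(\theta,f)$ *admissible* if $L_n(\theta,f)=\ell_n(\theta)\ge L_n(\theta_0,f_0)-n^{1/5}$. Every full MLE is admissible.

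## 4 Asymptotic efficiency

Let $P_0$ be the law of $X_1$, $\mathbb P_n$ the empirical measure, and $\mathbb G_n=\sqrt n(\mathbb P_n-P_0)$. Write $\langle\varphi,\chi\rangle=\int\varphi\chi f_0$, and let $p_j^0$ be the true posterior probabilities. For $v=(a_1,\dots,a_{k-1},b_1,\dots,b_k)$ put $a_k=-\sum_{j<k}a_j$. The score $S$ for $\theta$ is given by
$$v^\top S=\sum_jp_j^0\{a_j/\pi_j^0-b_j\psi_0'(\cdot-u_j^0)\}.$$
The score operator for the density acts on the even functions in $L_2(f_0)$. This operator and its adjoint are
$$A\varphi=\sum_jp_j^0\,\varphi(\cdot-u_j^0),\qquad Bq(x)=\frac12\sum_j\pi_j^0\{q(u_j^0+x)+q(u_j^0-x)\}.$$

**Proposition 4.1.** *The operator $T=BA$ has a bounded inverse. Put $h=T^{-1}BS$ and $\widetilde S=S-Ah$, coordinatewise. Then $\widetilde S$ is orthogonal to the range of $A$, and $\widetilde I=P_0\widetilde S\widetilde S^\top$ is nonsingular.*

Thus $h$ is the least favorable direction, $\widetilde S$ the efficient score and $\widetilde I$ the efficient information. The next theorem implies that (2.1) is nearly an equality in every even direction of bounded variation.

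**Theorem 4.1.** *Fix $0<c<1/250$. With probability tending to one, every admissible $(\theta,f)$ satisfies*
$$\sup_x|\mathbb F_{\theta,f}(x)-F(x)|\le n^{-1/2-c}.$$

For $z>0$, let $\iota_z$ equal $1$ on $(-z,z)$, $1/2$ at $\pm z$, and $0$ elsewhere. Define
$$\xi_z=\tfrac12\big\{AT^{-1}\iota_z-\langle\iota_z,1\rangle-\langle\iota_z,h\rangle^\top\widetilde I^{-1}\widetilde S\big\}.$$
We can now state the main result.

**Theorem 4.2.** *Under (A1)–(A3), every full MLE satisfies*
$$\sqrt n(\widehat\theta_n-\theta_0)=\widetilde I^{-1}\mathbb G_n\widetilde S+o_p(1),\qquad \sup_{z>0}\big|\sqrt n\{\widehat F_n(z)-F_0(z)\}-\mathbb G_n\xi_z\big|=o_p(1).$$
*In particular, $\sqrt n(\widehat\theta_n-\theta_0)\to_dN(0,\widetilde I^{-1})$, and $\sqrt n(\widehat\theta_n-\theta_0,\widehat F_n-F_0)$ converges weakly in $\mathbb R^{2k-1}\times\ell^\infty(\mathbb R)$ to a tight centered Gaussian limit. The estimator $(\widehat\theta_n,\widehat F_n)$ is regular and asymptotically efficient. The efficiency bound is the same in the log-concave model and in the larger model where $f$ is only symmetric.*

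The proof also applies to the two-step estimator of Balabdaoui and Doss (2018), with any $\sqrt n$-consistent preliminary estimator. By (A.12) below, its distribution function is $\sqrt n$-consistent in the supremum norm as well.

## 5 Likelihood ratio tests and confidence regions

Although $L_n$ is discontinuous in $\theta$, its profile is asymptotically quadratic. Put $Z_n=\mathbb G_n\widetilde S$.

**Theorem 5.1.** *Fix $0<c<1/250$. With probability tending to one,*
$$\Big|\ell_n(\theta_0+t/\sqrt n)-\ell_n(\theta_0)-t^\top Z_n+\tfrac12t^\top\widetilde It\Big|\le n^{-c}|t|\qquad\text{for all }|t|\le\log n,$$
*and every $\theta$ with $\ell_n(\theta)\ge\ell_n(\theta_0)$ satisfies $\sqrt n|\theta-\theta_0|\le C(1+|Z_n|)$, for a constant $C$.*

**Corollary 5.1.** *For every matrix $M$ of rank $s\ge1$ with $2k-1$ columns,*
$$2\Big\{\ell_n(\widehat\theta_n)-\sup_{\theta:\,M\theta=M\theta_0}\ell_n(\theta)\Big\}\to_d\chi^2_s.$$

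Inverting this test gives asymptotically exact confidence sets for a mixing probability, for the distance between two locations, or for all of $\theta$.

## 6 Conclusions

For the densities covered here, joint maximum likelihood is efficient for both parts of the model and needs no tuning. Several cases are not covered. The Laplace and uniform densities violate (A2), and (A3) excludes exponential tails when $k\ge3$. The hypothesis of no mixing violates (A1), so Corollary 5.1 does not settle the question of Balabdaoui and Doss (2018) about the level of their bootstrap test. Finally, we have not shown that the EM algorithm finds a global maximizer.

## A Appendix

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $(\theta_0,f_0)$. Probabilities are outer probabilities where necessary. If $k=2$, we may reflect the data and assume $\pi_2^0>\pi_1^0$. The norm $\|\cdot\|_{BV}$ is the supremum norm plus the pointwise total variation. Put $\mu_\theta(t)=\sum_j\pi_je^{itu_j}$.

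Let $\mathcal D=\{u_i^0-u_j^0:1\le i,j\le k\}$, and let $\Gamma$ be the additive group it generates. For $\gamma\in\Gamma$, let $|\gamma|_\Gamma$ be the least number of elements of $\mathcal D$ with sum $\gamma$. At most $(2N+1)^k$ elements have $|\gamma|_\Gamma\le N$. We extend $T$ from even functions to all functions by
$$T\varphi(x)=\sum_{d\in\mathcal D}t_d(x)\varphi(x+d),\qquad t_d(x)=\frac12\sum_{i,j:\,u_i^0-u_j^0=d}\{\pi_i^0p_j^0(u_i^0+x)+\pi_j^0p_i^0(u_j^0-x)\}.$$
Substituting the definition of $p_j^0$ gives
$$\sum_dt_d=1,\qquad f_0(x)t_d(x)=f_0(x+d)t_{-d}(x+d)\le\min\{f_0(x),f_0(x+d)\}.\tag{A.1}$$

Put $\|\varphi\|_\eta=\sup|\varphi|f_0^\eta$ and $V_\eta(\varphi)=\int f_0^\eta|d\varphi|$. Let $\mathcal V$ be the space of functions, equal at each point to the average of their one-sided limits, for which both quantities are finite for all $\eta>0$. A subset is *bounded* if each of these quantities is bounded on it. Define $\mathcal W$ in the same way with $g_0$ in place of $f_0$.

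We have $\psi_0'\in\mathcal V$. Indeed, $|\psi_0'(x)|^{p-1}f_0(x)\le\int_x^\infty|\psi_0'|^pf_0$ for $x>0$, and integration by parts gives $V_\eta(\psi_0')=\eta\int\psi_0'^2f_0^\eta$. It follows that $f_0'$ has bounded variation.

Lemmas A.4–A.7 in Section A.2 do not depend on Section A.1.

### A.1 Main proofs

**Proof of Proposition 2.1.** Suppose $g_{\theta,f}=g_0$. The characteristic functions of $f$ and $f_0$ are real and nonzero near $0$. Hence $\mu_{\theta_0}\overline{\mu_\theta}$ is real near $0$, and by analyticity everywhere. So the difference of independent variables with the two mixing distributions is symmetric. Their supports $U$ and $V$ therefore satisfy $U-V=V-U$.

Identify the rational span of $U\cup V$ with $\mathbb Q^N\subset\mathbb R^N$. Then $U$ is affinely independent, and for every affine function $w$,
$$\max_Uw+\min_Uw=\max_Vw+\min_Vw.$$
Differentiating at generic linear $w$ shows that each of the $\binom k2$ distinct sums $u_i^0+u_j^0$, $i<j$, is a sum of two distinct points of $V$. (They would all coincide if $V$ were a single point.) Thus $V$ has $k$ points and the same pairwise sums as $U$.

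Let $w$ be any affine function equal to $1$ at one point of $U$ and $0$ at the others. The pairwise sums of its values on $V$ are exactly $0$ and $1$. Since $k\ge3$, it takes a value $\alpha$ once on $V$ and another value $\beta$ at the remaining points. The display gives $\alpha+\beta=1$, so $2\beta=0$. Thus every such $w$ maps $V$ into $\{0,1\}$. It follows that $V$ lies in the affine hull of $U$ with barycentric coordinates in $\{0,1\}$, so $V=U$.

Comparing the masses at $\pm(u_i^0-u_j^0)$ gives $\pi_i^0\pi_j=\pi_j^0\pi_i$. Hence $\theta=\theta_0$, and then $f=f_0$. ∎

**Proof of Proposition 2.2.** For $f\in\mathcal{SLC}_1$ and $t=\log\{f(0)/f(x)\}$, concavity gives $1/2\ge f(0)|x|(1-e^{-t})/t\ge f(0)|x|/(1+t)$. Hence $f(x)\le f(0)e^{1-2f(0)|x|}$, and
$$n^{-1}L_n(\theta,f)\le\log f(0)+1-2f(0)\inf_{u_1,\dots,u_k}\mathbb P_n\min_j|\cdot-u_j|.\tag{A.2}$$
The infimum is positive when $n>k$ and the observations are distinct. So $f(0)$ is bounded away from $0$ and $\infty$ on upper level sets of $L_n$.

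By Helly's theorem and the exponential envelope, a sequence of such densities has a subsequence $f_N$ converging in $L_1$ to some $f\in\mathcal{SLC}_1$. Moreover $\limsup f_N(x_N)\le f(x)$ whenever $x_N\to x$. This follows from monotonicity if $x\ne0$, and from $f_N(0)\le f_N(y)^2/f_N(2y)$, for small $y>0$, if $x=0$. Moving each $u_j$ to the nearest point of $[\min X_i,\max X_i]$ does not decrease $L_n$. The first assertion follows.

For the second, replace $\psi$ by the smallest concave function that agrees with it at those points $\pm(X_i-u_j)$ where it is finite. If this changed $\psi$, renormalizing would increase $L_n$. Inequality (2.1) follows by differentiating the likelihood of $e^{\psi+t\Delta}/\int e^{\psi+t\Delta}$ at $t=0+$. ∎

**Proof of Theorem 3.1.** Write $g=g_{\theta,f}$. All statements are uniform over the pairs in the theorem and hold with probability tending to one.

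*Consistency.* Since $g_0$ is bounded, the Glivenko–Cantelli theorem bounds the infimum in (A.2) away from zero. Thus $f(0)\in[1/M,M]$ for a fixed $M$. Following Pal et al. (2007), fix $b>0$. The variation of $\log(g+b)$ is at most $2M/b$, so
$$-o_p(1)\le P_0\log\frac{g+b}{g_0}\le-2H^2(g,g_0)+2\sqrt b\int\sqrt{g_0}.$$
Hence $H(g,g_0)\to0$.

Along any sequence with this property, extract a limit of $(\theta,f)$, allowing infinite locations. By tightness, infinite locations have zero weight. The limit therefore represents $g_0$, and (A1) forces it to be $(\theta_0,f_0)$. So $\theta\to\theta_0$ and $f\to f_0$ in $L_1$. By log-concavity, $f\to f_0$ locally uniformly as well.

*The mixed density.* After increasing $M$, each $f(\cdot-u_j)$ is a log-concave density bounded by $M$ and at least $1/M$ on $[-1,1]$. By Theorem 3.1 of Doss and Wellner (2016), this class has Hellinger bracketing entropy $O(\delta^{-1/2})$. Discretizing the weights and using
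$$\Big(\sqrt{\textstyle\sum a_j}-\sqrt{\textstyle\sum b_j}\Big)^2\le\sum(\sqrt{a_j}-\sqrt{b_j})^2$$
gives the same bound for the mixtures. For a class with this entropy, Theorem 1 of Wong and Shen (1995) states that, if $\delta\ge Cn^{-2/5}$,
$$P\Big(\sup_{H(g,g_0)\ge\delta}\ \prod_i\frac{g(X_i)}{g_0(X_i)}\ge e^{-c_1n\delta^2}\Big)\le4e^{-c_2n\delta^2}.$$
Therefore $H(g,g_0)\lesssim n^{-2/5}$.

*The parameters.* We use the Fourier criterion of Butucea and Vandekerkhove (2014). The characteristic function of $g$ times $\overline{\mu_\theta}$ is real. Hence $|\operatorname{Im}\mu_\theta(t)\overline{\mu_{\theta_0}(t)}|\lesssim\int|g-g_0|$ for $t$ in a fixed neighborhood of $0$. By Lemma A.5 and Taylor's formula, the supremum of the left side is $\gtrsim|\theta-\theta_0|$. Thus $|\theta-\theta_0|\lesssim n^{-2/5}$. Since $f_0$ has finite Fisher information, $H(g,g_{\theta,f_0})\lesssim n^{-2/5}$.

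*The component.* Apply Lemma A.6 with $r=f-f_0$ and $w=f+f_0$. Its hypothesis holds with $x_0=0$ if $k=2$. If $k\ge3$, log-concavity gives, for $x\ge x_0$ and $d>0$,
$$\frac{w(x+d)}{w(x)}\le\max\Big\{\frac{f(x_0+d)}{f(x_0)},\frac{f_0(x_0+d)}{f_0(x_0)}\Big\}.$$
This is small for a large fixed $x_0$, by (A3) and consistency. Since $(g+g_{\theta,f_0})(x+u_k)\le w(x)$ for $x\ge0$, the lemma gives $H(f,f_0)\lesssim H(g,g_{\theta,f_0})$. ∎

**Proof of Proposition 4.1.** Invertibility is Lemma A.7(a), and $B\widetilde S=0$ by construction. If $v^\top\widetilde S=0$, then $g_0v^\top S=g_0A\varphi$ for an even $\varphi$. The Fourier transforms of $f_0$ and $\varphi f_0$ are real. Hence $\operatorname{Im}(v^\top\nabla\mu_{\theta_0}\,\overline{\mu_{\theta_0}})=0$ near $0$, and Lemma A.5 gives $v=0$. ∎

We next set up the remaining proofs. We work on the event where the observations are distinct and the conclusions of Theorem 3.1 and Lemma A.4 hold. The pair $(\theta,f)$ is admissible, $f=e^\psi$, and $g=g_{\theta,f}$. We write $a\lessapprox b$ if, for each $\eta>0$, $a\le n^\eta b$ for all large $n$, uniformly over this event, admissible pairs and the other arguments shown. Define $\varepsilon$, $\Lambda$, $\tau>0$ and $e$ by
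$$\varepsilon=n^{-2/5},\quad\Lambda=\log n+\sup\{|\psi_0'(x)|:f_0(x)\ge1/n\},\quad f_0(\tau)=\Lambda^2\varepsilon^2,\quad e=(\psi-\psi_0)1_{[-\tau,\tau]}.$$
Then $\Lambda\lessapprox1$, $\tau\lessapprox1$, and $|\psi_0'|\le\Lambda$ for $|x|\le\tau+3/\Lambda$.

Partition $[-\tau,\tau]$ into $\lessapprox1$ *blocks* of lengths between $1/(2\Lambda)$ and $1/\Lambda$. Within distance $1/\Lambda$ of a block, $f_0$ is comparable to a constant, the *level* of the block. The knots of $\psi$ in $(-\tau,\tau)$ divide $\mathbb R$ into open intervals, which we call *gaps*.

**Lemma A.1.** *For large $n$ the following hold.*

*(i) On $|x|\le\tau+1/\Lambda$ we have $|\psi-\psi_0|\le1$ and $|\psi'|\le3\Lambda$, and the integral of $(\psi-\psi_0)^2f_0$ over this set is $\lesssim\varepsilon^2$. Also $f(\tau)+\int_{|x|\ge\tau}(f+f_0)\lessapprox\varepsilon^2$.*

*(ii) We have $f_0^{1/3}|e|\lessapprox\varepsilon^{2/3}$ and $\int_{-\tau}^\tau e'^2f_0\lessapprox\varepsilon^{2/3}$. If $0\le b\lesssim1$ and $\int_{-\tau}^\tau b^2\lesssim s\lessapprox1$, then $\int_{-\tau}^\tau bf_0^{1/4}|e'|\lessapprox\varepsilon^{1/2}s^{1/4}$.*

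*(iii) If $z$ is in the closure of a gap $G$ and $m=f_0(z)\ge\varepsilon^{3/5}$, then $m^2|G|^5\lesssim\int_Ge^2$ and $|G|\lesssim\varepsilon^{2/5}m^{-3/5}$.*

**Proof.** (i) On $[-1,1]$ use local uniform convergence. Suppose $|\psi-\psi_0|>1$ at a point of $[1,\tau+2/\Lambda]$. Since $\psi$ is monotone there, $|\psi-\psi_0|>1/2$ on an adjacent interval of length $1/(2\Lambda)$. Then $H^2(f,f_0)\gtrsim\Lambda\varepsilon^2$, contradicting Theorem 3.1. The slope bound follows by concavity, and the integral bound from the Hellinger bound. Beyond $2$, both log-densities have slopes below a fixed negative constant. This gives the tail bound.

(ii) On a block of level $m$, the function $e$ is $4\Lambda$-Lipschitz and $\int e^2\lesssim\varepsilon^2/m$. Thus $|e|^3\lesssim\Lambda\varepsilon^2/m$. For $0<t\le1/\Lambda$, concavity gives
$$|e'(x)|\le t^{-1}\sum_{i=-1}^1|(\psi-\psi_0)(x+it)|+\{\psi_0'(x-t)-\psi_0'(x+t)\}.$$
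The term in braces is at most $2\Lambda$, and its integral over a block is at most $4\Lambda t$. So on each block,
$$\int e'^2f_0\lessapprox\varepsilon^2/t^2+t,\qquad\int b|e'|\lessapprox\varepsilon(s/m)^{1/2}/t+t.$$
Take $t=\varepsilon^{2/3}$ in the first bound and $t=\min\{1/\Lambda,\varepsilon^{1/2}(s/m)^{1/4}\}$ in the second, and sum over blocks.

(iii) Choose an interval $J\ni z$ in the closure of $G$ with $|J|=\min\{|G|,1/\Lambda\}$. It lies in $(-\tau,\tau)$, and $\psi$ is affine on it. By (A2), $e(y-t)-2e(y)+e(y+t)\gtrsim mt^2$ for $t=|J|/3$ and $y$ in the middle third of $J$. Squaring and integrating gives $m^2|J|^5\lesssim\int_Je^2\lesssim\varepsilon^2/m$. Since $m^3\ge\varepsilon^{9/5}$, this excludes $|J|=1/\Lambda$. ∎

The set $\{g>0\}$ is an interval for large $n$. We put $p_1=1$ to its left and $p_k=1$ to its right, with the other $p_j$ equal to zero there.

**Lemma A.2.** *We have $\|p_j\|_{BV}\le3$, $\|p_j^0\|_{BV}\le3$ and $P_0(p_j-p_j^0)^2\lesssim\varepsilon^2$. Put $Y=Ae+S^\top(\theta-\theta_0)$. Then $P_0Y^2\lesssim\varepsilon^2$, and for every bounded measurable $w$,*
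$$\Big|\int w(\cdot-u_j)\,p_j\,(g-g_0)-P_0\{w(\cdot-u_j^0)\,p_j^0\,Y\}\Big|\lessapprox\varepsilon^{3/2}\|w\|_\infty.$$

**Proof.** For $x<y$ and $i<l$, log-concavity gives $f(x-u_i)f(y-u_l)\ge f(y-u_i)f(x-u_l)$. Hence each $p_1+\dots+p_j$ is nonincreasing, and likewise for $p^0$. This gives the variation bounds.

Let $\alpha_j=\{\pi_jf(\cdot-u_j)\}^{1/2}$, so that $p_j=\alpha_j^2/|\alpha|^2$, and define $\alpha^0$ similarly. Then $|p_j-p_j^0|\sqrt{g_0}\le4|\alpha-\alpha^0|$, whose $L_2$ norm is $\lesssim\varepsilon$. The bound on $Y$ follows from Lemma A.1(i).

Since $|g-g_0|\le2\sqrt{g_0}|\sqrt g-\sqrt{g_0}|+(\sqrt g-\sqrt{g_0})^2$, replacing $p_j$ by $p_j^0$ in the integral costs $O(\varepsilon^2\|w\|_\infty)$.

By Lemma A.1, $f=f_0+f_0e+r$ with $\int|r|\lessapprox\varepsilon^2$, and $\|f_0e\|_{BV}\lessapprox\varepsilon^{1/2}$. Using the notation $g_{\theta,f}$ also for signed $f$,
$$g-g_0-g_0Y=\{g_{\theta,f_0}-g_0-g_0S^\top(\theta-\theta_0)\}+\{g_{\theta,f_0e}-g_{\theta_0,f_0e}\}+g_{\theta,r}.$$
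A shift by $\delta$ changes a function by at most $|\delta|$ times its variation in $L_1$. Since $f_0'$ has bounded variation, the three terms have $L_1$ norms $\lessapprox\varepsilon^2$, $\varepsilon^{3/2}$ and $\varepsilon^2$. Finally, $\|p_j^0g_0Y\|_{BV}\lessapprox\varepsilon^{1/2}$. So replacing $u_j$ by $u_j^0$ in $\int w(\cdot-u_j)p_j^0g_0Y$ costs $\lessapprox\varepsilon^{3/2}\|w\|_\infty$. ∎

**Proof of Theorem 4.1.** Let $\rho$ be the symmetric signed measure with distribution function $\mathbb F_{\theta,f}-F$. For even $\varphi$, put $q=\sum_jp_j\varphi(\cdot-u_j)$. Then
$$\rho\varphi=\mathbb P_nq-\int qg=(\mathbb P_n-P_0)q-\int q(g-g_0).$$
We have $\|q\|_{BV}\lesssim\|\varphi\|_{BV}$. Also $P_0|q|\lesssim\int|\varphi|f+\varepsilon^2\|\varphi\|_\infty$, because $g_0\le2g+2(\sqrt g-\sqrt{g_0})^2$. Since $n^{-1/2}=\varepsilon^{5/4}$, Lemmas A.2 and A.4 give
$$\big|\rho\varphi+\langle\varphi,Te\rangle+\langle\varphi,BS\rangle^\top(\theta-\theta_0)\big|\lessapprox\varepsilon^{5/4}\Big(\|\varphi\|_{BV}\!\int|\varphi|f\Big)^{1/2}+\varepsilon^{3/2}\|\varphi\|_\infty+\varepsilon^{9/4}\|\varphi\|_{BV}.\tag{A.3}$$

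*Step 1: the knots.* By (2.1), $R(z)=\int(|x|-z)_+\,d\rho(x)$ is nonnegative and vanishes at each knot $z\in(0,\tau)$. Its one-sided derivatives are $-\rho\{|x|>z\}$ and $-\rho\{|x|\ge z\}$, and they differ by at most $2k/n$. At such a knot, both are therefore at most $2k/n$ in absolute value. Since $\rho(\mathbb R)=0$, every even step function $s$ with jumps only at these knots and their negatives satisfies
$$|\rho s|\lesssim\|s\|_{BV}/n.\tag{A.4}$$

*Step 2: a local energy bound.* Put $r=\varepsilon^{1/5}$. We show that
$$\sup_z\int_{z-r}^{z+r}e^2f_0^{4/3}\lessapprox\varepsilon^{21/10}.\tag{A.5}$$
Take $\omega$ and $\sigma$ from Lemma A.7(c). Let $b\ge0$ be a fixed Lipschitz function equal to $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. Define
$$\chi_1(x)=\sum_\pm\sum_{\gamma\in\Gamma}(1+\sigma)^{-|\gamma|_\Gamma}\,b\Big(\frac{\pm x-z-\gamma}r\Big),\qquad\chi=\chi_1\omega,\qquad E=\langle\chi e,e\rangle.$$
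The weights are summable, so $\|\chi_1\|_{BV}\lesssim1$, $\int\chi_1\lesssim r$, and $\chi_1$ has Lipschitz constant $\lesssim1/r$. The integral in (A.5) is $\lesssim E$. Lemma A.7(c) applies to $\chi_1$ and gives $E\lesssim\langle\chi e,Te\rangle$.

On each gap, let $\bar\chi$ equal the infimum of $\chi$ over that gap. At a knot, use the value on the side nearer the origin. Then $\bar\chi$ is even and vanishes on the unbounded gaps.

Where $f_0\le\varepsilon^{1/3}$ we have $\chi\lesssim\varepsilon^{1/9}$. Where $m=f_0>\varepsilon^{1/3}$, Lemma A.1(iii) gives
$$\chi-\bar\chi\lesssim(m^{1/3}/r)\,\varepsilon^{2/5}m^{-3/5}\le\varepsilon^{1/9}.$$
With $\varphi=\bar\chi e$, and since $T$ is a contraction, it follows that
$$E\lesssim\langle\varphi,Te\rangle+C\varepsilon^{19/9}.\tag{A.6}$$

On a block of level $m$, the variation of $\bar\chi$ is $\lesssim m^{1/3}$. Lemma A.1(ii), applied with $\chi_1$ in place of $b$, therefore gives
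$$\|\varphi\|_\infty\lessapprox\varepsilon^{2/3},\qquad\|\varphi\|_{BV}\lessapprox\varepsilon^{1/2}r^{1/4}+\varepsilon^{2/3}\lesssim\varepsilon^{11/20}.$$
By Lemma A.7(b), $|BS|\lessapprox1$ on $[-\tau,\tau]$. So the Cauchy–Schwarz inequality gives $\int|\varphi|f+|\langle\varphi,BS\rangle|\lessapprox(Er)^{1/2}$.

The function $\varphi$ is convex on every gap, because $\psi$ is affine on the bounded ones. Remove its jumps to write $\varphi=\varphi^c+s$, with $s$ as in (A.4) and $\varphi^c$ even and Lipschitz. Then $\psi-t\varphi^c$ is concave for small $t>0$, since $\psi$ has a strict kink at each of its finitely many knots. By (2.1) and (A.4), $\rho\varphi\ge-C\|\varphi\|_{BV}/n$.

Combining this with (A.3) and (A.6) yields
$$E\lessapprox\varepsilon^{19/9}+\varepsilon^{13/6}+\varepsilon^{11/10}E^{1/2}+\varepsilon^{63/40}E^{1/4}.$$
Hence $E\lessapprox\varepsilon^{21/10}$, which proves (A.5).

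*Step 3: between the knots.* For an interval $J\subset[0,\infty)$ and $\varphi=1\{|x|\in J\}$, (A.3) gives
$$|\rho\varphi|\lessapprox\varepsilon F_0(J)^{1/2}+\varepsilon^{3/2}.\tag{A.7}$$
Fix $z\ge0$ and put $m=f_0(z)$. If $m<\varepsilon^{3/5}$, take $J=(z,\infty)$. Then $F_0(J)\lesssim m$, so $|\rho\{|x|>z\}|\lessapprox\varepsilon^{13/10}$.

Otherwise, let $z'$ be the first knot to the right of $z$, let $G$ be the gap ending at $z'$, and take $J=(z,z']$. By Step 1 it suffices to bound $\rho\varphi$. Lemma A.1(iii) gives $F_0(J)\lesssim(\varepsilon m)^{2/5}$. If $m\le\varepsilon^{1/3}$, (A.7) gives $|\rho\varphi|\lessapprox\varepsilon^{19/15}$.

If $m>\varepsilon^{1/3}$, then $|G|\lesssim r$. Thus (A.5) applies to $G$ and to its translates. With Lemma A.1(iii) it gives $|G|^5m^{10/3}\lessapprox\varepsilon^{21/10}$. By (A.1),
$$|\langle\varphi,Te\rangle|\le2\sum_d\int_Jf_0(x)^{1/3}f_0(x+d)^{2/3}|e(x+d)|\,dx\lessapprox m^{1/3}|G|^{1/2}\varepsilon^{21/20}\lessapprox\varepsilon^{63/50}.$$
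The other terms in (A.3) are $\lessapprox\varepsilon^{7/5}$. In all cases the bound is $\lessapprox\varepsilon^{63/50}=n^{-1/2-1/250}$, and the theorem follows by symmetry. ∎

For $w$ in a bounded subset of $\mathcal V$, put $w^\tau=w1_{[-\tau,\tau]}$. Then $\|w^\tau\|_{BV}\lessapprox1$ and $\|w-w^\tau\|_{L_2(f_0)}\lessapprox\varepsilon$. The bound just proved implies
$$|\rho w^\tau|\lessapprox n^{-1/2-1/250}.\tag{A.8}$$

**Lemma A.3.** *Let $w_1^0,\dots,w_k^0$ range over a bounded subset of $\mathcal V$. Suppose that $\|w_j\|_{BV}\lessapprox1$ and $\|w_j-w_j^0\|_{L_2(f_0)}\lessapprox\varepsilon^{1/3}$. Put $q=\sum_jp_jw_j(\cdot-u_j)$ and $q^0=\sum_jp_j^0w_j^0(\cdot-u_j^0)$. On an event of probability tending to one,*
$$\Big|\mathbb P_nq-\int qg-(\mathbb P_n-P_0)q^0+P_0(q^0Y)\Big|\lessapprox n^{-8/15}.$$

**Proof.** Lemma A.2 and the Cauchy–Schwarz inequality give $|\int q(g-g_0)-P_0(q^0Y)|\lessapprox\varepsilon^{4/3}=n^{-8/15}$.

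Define $q^1$ as $q^0$ with each $w_j^0$ replaced by $(w_j^0)^\tau$. The differences $q^0-q^1$ have a common nonrandom envelope, a constant multiple of $A(f_0^{-1/8}1_{\{|x|>\tau\}})$, whose mean is $\lessapprox n^{-7/10}$. By Markov's inequality, $(\mathbb P_n+P_0)|q^0-q^1|\le n^{-3/5}$ uniformly, with probability tending to one.

Next, $\|q-q^1\|_{BV}\lessapprox1$. Replacing successively $p_j$ by $p_j^0$, $u_j$ by $u_j^0$ and $w_j$ by $(w_j^0)^\tau$ shows that $P_0|q-q^1|\lessapprox\varepsilon+\varepsilon+\varepsilon^{1/3}$. Lemma A.4 now gives $|(\mathbb P_n-P_0)(q-q^1)|\lessapprox n^{-1/2}\varepsilon^{1/6}$. ∎

**Proof of Theorem 5.1.** Put $Q(\theta)=\sqrt n(\theta-\theta_0)^\top Z_n-\frac n2(\theta-\theta_0)^\top\widetilde I(\theta-\theta_0)$. We first show that, with probability tending to one, for all admissible $(\theta,f)$ and all unit vectors $v$,
$$\liminf_{t\downarrow0}\frac{\ell_n(\theta+tv)-\ell_n(\theta)}t\ge v^\top\nabla Q(\theta)-n^{1/2-c}.\tag{A.9}$$

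A shift of the locations can move an observation out of the support. We prevent this by widening the tails:
$$\psi_t(x)=\sup_{|y|\le t}\{\psi(x-y)-3\Lambda|y|\}.$$
This function is even, concave and upper semicontinuous. By Lemma A.1(i) it equals $\psi$ on $[-\tau,\tau]$, and $\psi_t(x)\le\psi(\max\{\tau,x-t\})$ for $x\ge\tau$. Hence $\int e^{\psi_t}\le1+2tf(\tau)$.

For $|y|<\tau$, let $s_j(y)$ be the right derivative of $t\mapsto\psi(y-tb_j)$ at zero. For $|y|\ge\tau$, put $s_j(y)=-3\Lambda$. Whenever $f(y)>0$, we have $\psi_t(y-tb_j)\ge\psi(y)+ts_j(y)$ for small $t$. Using $e^{\psi_t}/\int e^{\psi_t}$ as a candidate at $\theta+tv$, we see that the left side of (A.9) is at least
$$n\,\mathbb P_n\sum_jp_j\{a_j/\pi_j+s_j(\cdot-u_j)\}-2nf(\tau).\tag{A.10}$$

Apply Lemma A.3 with
$$w_j=a_j/\pi_j+s_j-(v^\top h)^\tau,\qquad w_j^0=a_j/\pi_j^0-b_j\psi_0'-v^\top h.$$
Its hypotheses hold by Lemmas A.1 and A.7(b). Here $q^0=v^\top\widetilde S$, so $P_0q^0=0$ and $P_0(q^0Y)=v^\top\widetilde I(\theta-\theta_0)$. Since $\sum a_j=0$,
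$$\mathbb P_nq-\int qg=\mathbb P_n\sum_jp_j\{a_j/\pi_j+s_j(\cdot-u_j)\}-\rho(v^\top h)^\tau-\sum_j\pi_j\int s_jf.$$
The function $s_j$ is odd almost everywhere on $(-\tau,\tau)$, so $|\int s_jf|\lessapprox\varepsilon^2$. Also $f(\tau)\lessapprox\varepsilon^2$. Together with (A.8) and (A.10), this proves (A.9).

We now integrate (A.9) along a segment $\theta_s=\theta'+sv$, $0\le s\le\delta$, in $\Theta$. Put $\beta(s)=Q(\theta_s)-Q(\theta')-n^{1/2-c}s$. We claim that
$$\ell_n(\theta')+\min_s\beta(s)>L_n(\theta_0,f_0)-n^{1/5}\quad\Longrightarrow\quad\ell_n(\theta_\delta)\ge\ell_n(\theta')+\beta(\delta).\tag{A.11}$$
For small $\eta>0$, the set of $s$ with $\ell_n(\theta_s)\ge\ell_n(\theta')+\beta(s)-\eta s$ contains $0$, and is closed by upper semicontinuity. Its largest point yields an admissible pair, so by (A.9) that point is $\delta$. Letting $\eta\downarrow0$ proves the claim.

We may assume $|Z_n|\le\log n$. Note that $\ell_n(\theta_0)\ge L_n(\theta_0,f_0)$. From $\theta_0$ to $\theta=\theta_0+t/\sqrt n$ with $|t|\le\log n$, we have $\beta\ge-C\log^2n$. So (A.11) gives
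$$\ell_n(\theta)-\ell_n(\theta_0)\ge Q(\theta)-n^{-c}|t|.$$
Conversely, take any $\theta=\theta_0+t/\sqrt n$ with $\ell_n(\theta)\ge\ell_n(\theta_0)-n^{1/5}/2$. This includes the points just considered. On the segment from $\theta$ to $\theta_0$,
$$\beta\ge\min\{0,\tfrac12t^\top\widetilde It-|t|(1+|Z_n|)\}\ge-C\log^2n.$$
So (A.11) gives $\ell_n(\theta)-\ell_n(\theta_0)\le Q(\theta)+n^{-c}|t|$. Both assertions follow, because $\widetilde I$ is positive definite. ∎

**Proof of Corollary 5.1.** By Theorem 5.1, both suprema may be restricted to $\sqrt n|\theta-\theta_0|\le C(1+|Z_n|)$. The statistic is therefore, up to $o_p(1)$, the squared $\widetilde I$-distance from $\widetilde I^{-1}Z_n$ to the kernel of $M$. Since $Z_n\to_dN(0,\widetilde I)$, the limit is $\chi^2_s$. ∎

**Proof of Theorem 4.2.** By Theorem 5.1, $\widehat t=\sqrt n(\widehat\theta_n-\theta_0)$ is $O_p(1)$. Comparing the expansion at $\widehat t$ and at $t^*=\widetilde I^{-1}Z_n$ gives $(\widehat t-t^*)^\top\widetilde I(\widehat t-t^*)=o_p(1)$. This is the first assertion.

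By Lemma A.7(b), the functions $T^{-1}\iota_z$ form a bounded subset of $\mathcal V$. Apply Lemma A.3 with $w_j^0=T^{-1}\iota_z$ and $w_j=(T^{-1}\iota_z)^\tau$. Then $\mathbb P_nq-\int qg$ is controlled by (A.8), and
$$P_0(q^0Y)=\langle\iota_z,e\rangle+\langle\iota_z,h\rangle^\top(\theta-\theta_0).$$
Lemma A.1(i) gives $|\langle\iota_z,e\rangle-2\{F(z)-F_0(z)\}|\lessapprox\varepsilon^2$. Thus, uniformly in $z>0$ and in admissible pairs,
$$2\{F(z)-F_0(z)\}=(\mathbb P_n-P_0)AT^{-1}\iota_z-\langle\iota_z,h\rangle^\top(\theta-\theta_0)+o_p(n^{-1/2}).\tag{A.12}$$
Inserting the expansion of $\widehat\theta_n$ proves the second assertion. Negative $z$ are covered by symmetry.

The functions $\xi_z$ form a bounded subset of $\mathcal W$. Such a set lies in a multiple of the closed symmetric convex hull of the constant $1$ and the functions $g_0(y)^{-1/4}1_J$, where $J$ is a half-line with endpoint $y$ pointing away from the origin. These form a VC class with square-integrable envelope $Cg_0^{-1/4}$. The hull is therefore Donsker (van der Vaart and Wellner, 1996, Sections 2.5–2.6), which gives weak convergence.

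For efficiency, let $\varphi$ be even and twice continuously differentiable, with $\langle\varphi,1\rangle=0$ and $\varphi'$ compactly supported. By (A2), $f_t\propto f_0e^{t\varphi}$ is log-concave for small $|t|$. The path $(\theta_0+tv,f_t)$ has score $v^\top S+A\varphi$. These $\varphi$ are dense among the centered even functions, so the log-concave and symmetric models have the same closed tangent space.

That space contains $\widetilde I^{-1}\widetilde S$ and $\xi_z$. Their inner products with $v^\top S+A\varphi$ are $v$ and $\frac12\langle\iota_z,\varphi\rangle$, which are the derivatives of $\theta$ and $F(z)$ along the path. So they are the efficient influence functions. Asymptotic linearity in these functions, together with a tight limit, implies regularity and efficiency (van der Vaart, 1998, Lemma 25.23 and Theorem 25.48). ∎

### A.2 Auxiliary results

**Lemma A.4.** *With probability tending to one, every function $\varphi$ of bounded variation satisfies*
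$$|(\mathbb P_n-P_0)\varphi|\lesssim\Big(\frac{\log n}n\,\|\varphi\|_{BV}\,P_0|\varphi|\Big)^{1/2}+\frac{\log n}n\,\|\varphi\|_{BV}.$$

**Proof.** For indicators of intervals whose endpoints are $i/n$-quantiles of $P_0$, use Bernstein's inequality and a union bound. Monotonicity extends the result to all intervals. For $\varphi\ge0$, the set $\{\varphi>t\}$ is a union of $N(t)$ intervals, with $\int_0^\infty N(t)\,dt\le\|\varphi\|_{BV}$. Sum over these intervals and integrate over $t$, using the Cauchy–Schwarz inequality each time. In general, treat the positive and negative parts separately. ∎

**Lemma A.5.** *If $v\ne0$, then $\operatorname{Im}\{v^\top\nabla\mu_{\theta_0}(t)\,\overline{\mu_{\theta_0}(t)}\}$ does not vanish identically on any interval.*

**Proof.** With $d_{ij}=u_i^0-u_j^0$, the function equals
$$\sum_{i>j}(a_i\pi_j^0-a_j\pi_i^0)\sin(td_{ij})+t\sum_{i>j}\pi_i^0\pi_j^0(b_i+b_j)\cos(td_{ij})+t\sum_i(\pi_i^0)^2b_i.$$
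The $d_{ij}$ are distinct, so if it vanishes on an interval, every coefficient vanishes. Then $a_j/\pi_j^0$ is constant, and $\sum a_j=0$ gives $a=0$. The equations $b_i+b_j=0$ give $b=0$ if $k\ge3$. If $k=2$, use also the last coefficient and $\pi_1^0\ne\pi_2^0$. ∎

The next lemma is a weighted form, for general $k$, of the inversion argument of Bordes et al. (2006).

**Lemma A.6.** *Let $\theta$ be interior to $\Theta$, put $d_j=u_k-u_j$, and let $\lambda$ be a measure invariant under translation by each $d_j$. Let $w>0$ be nonincreasing on $[0,\infty)$. Suppose that for some $x_0\ge0$ and $\vartheta<1$,*
$$\sum_{j<k}\pi_j\sup_{x\ge x_0}\{w(x+d_j)/w(x)\}^{1/2}\le\vartheta\pi_k.$$
*Then, whenever the left side below is finite,*
$$\int_{[0,\infty)}\frac{r^2}w\,d\lambda\le C\int_{[0,\infty)}\frac{\{\sum_j\pi_jr(x+d_j)\}^2}{w(x)}\,d\lambda(x).$$
*The constant depends only on $x_0$, $\vartheta$ and positive lower bounds for $\pi_k$ and $d_{k-1}$.*

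**Proof.** Let $G^2$ be the integral on the right and $N(z)^2=\int_{[z,\infty)}r^2/w\,d\lambda$. Minkowski's inequality gives
$$\pi_kN(x_0)\le G+\vartheta\pi_kN(x_0),\qquad\pi_kN(z)\le G+N(z+d_{k-1})\quad(z\ge0).$$
The first inequality bounds $N(x_0)$. Finitely many applications of the second bound $N(0)$. ∎

Part (b) of the last lemma adapts the method of Demko et al. (1984) for inverses of band matrices. Part (c) uses the IMS localization formula for Schrödinger operators (Cycon et al., 1987).

**Lemma A.7.** *(a) There is $c_1>0$ with the following property. If $\lambda$ is Lebesgue measure or counting measure on a coset of $\Gamma$, and $\varphi\in L_2(f_0\,d\lambda)$, then*
$$c_1\int\varphi^2f_0\,d\lambda\le\int\varphi\,(T\varphi)f_0\,d\lambda\le\int\varphi^2f_0\,d\lambda.$$

*(b) The maps $w\mapsto p_j^0w(\cdot-u_j^0)$ from $\mathcal V$ to $\mathcal W$, $B$ from $\mathcal W$ to $\mathcal V$, and $T^{-1}$ from $\mathcal V$ to $\mathcal V$ preserve bounded sets. In particular, the coordinates of $BS$ and $h$ belong to $\mathcal V$.*

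*(c) There are $x_0,\sigma>0$ with the following property. Put $\omega=\min\{1,(f_0/f_0(x_0))^{1/3}\}$. If $\chi_1\ge0$ is bounded and $\chi_1(x+d)\le(1+\sigma)\chi_1(x)$ for all $x$ and all $d\in\mathcal D$, then $\langle\chi_1\omega\varphi,T\varphi\rangle\gtrsim\langle\chi_1\omega\varphi,\varphi\rangle$ for all $\varphi\in L_2(f_0)$.*

**Proof.** (a) By (A.1), $T$ is a symmetric Markov operator, which gives the upper bound. With $r=\varphi f_0$ and $d_j=u_k^0-u_j^0$, translation invariance gives
$$2\int\varphi\,(T\varphi)f_0\,d\lambda=\sum_\pm\int\frac{\{\sum_j\pi_j^0r(x\pm d_j)\}^2}{g_0(u_k^0\pm x)}\,d\lambda(x).$$
For $\pm x\ge0$ we have $g_0(u_k^0\pm x)\le f_0(x)$. Apply Lemma A.6 with $w=f_0$ on each half-line. Its hypothesis follows from $\pi_2^0>\pi_1^0$ if $k=2$, and from (A3) otherwise.

For (b) and (c), put $\varrho_d(x)=f_0(x)/f_0(x+d)$. We first show that for every $\eta\in(0,1)$,
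$$\liminf_{|x|\to\infty}\Big\{t_0(x)-\sum_{d\ne0}t_d(x)\varrho_d(x)^\eta\Big\}>0.\tag{A.13}$$
By symmetry, let $x\to+\infty$. By (A.1), $t_d\varrho_d^\eta\le\min\{\varrho_d^\eta,\varrho_d^{\eta-1}\}$. If $|\psi_0'|\to\infty$, each $\varrho_d$ with $d\ne0$ tends to $0$ or $\infty$. The sum then tends to $0$, while $t_0\ge(\pi_k^0)^2/2$.

Otherwise $k=2$, and $\varrho_d\to\varrho\in(1,\infty)$ for $d=u_2^0-u_1^0$. Direct substitution gives
$$t_0(x)\to t_*=\frac12+\frac{(\pi_2^0-\pi_1^0)^2\varrho}{2(\pi_1^0+\pi_2^0\varrho)(\pi_2^0+\pi_1^0\varrho)}>\frac12.$$
The limit of the sum is convex in $\eta$. By (A.1) it equals $1-t_*$ at both $\eta=0$ and $\eta=1$. This proves (A.13).

(b) It suffices to consider $\eta\le1/6$. We have $p_j^0f_0(\cdot-u_j^0)^{-\eta}\le g_0^{-\eta}$ and
$$(p_j^0)'=p_j^0\Big\{\psi_0'(\cdot-u_j^0)-\sum_lp_l^0\psi_0'(\cdot-u_l^0)\Big\}.$$
Hence $|(p_j^0)'|f_0(\cdot-u_j^0)^{-\eta}\le C_\eta g_0^{-2\eta}$. Together with $g_0(u_j^0\pm x)\ge\pi_j^0f_0(x)$, these bounds prove the claims for the first two maps. They also show that $T'\varphi=\sum_dt_d'\varphi(\cdot+d)$ satisfies $\|T'\varphi\|_{2\eta}\le C_\eta\|\varphi\|_\eta$.

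Put $U=\mathrm{Id}-T$, and let $\eta\le1/2$. The value $U^N\varphi(x)$ depends only on $\varphi$ at the points $x+\gamma$ with $|\gamma|_\Gamma\le N$. Set $\varphi$ to zero elsewhere and apply (a) on the coset of $x$. This gives
$$f_0(x)^{1/2}|U^N\varphi(x)|\le C(1-c_1)^N(2N+1)^{k/2}\|\varphi\|_\eta.$$
Outside a compact set, (A.13) gives $f_0(x)^\eta|U\varphi(x)|\le\vartheta\|\varphi\|_\eta$ with $\vartheta<1$. Use the first bound inside that set and the second outside it. By induction, $\|U^N\varphi\|_\eta\le C_\eta\vartheta_\eta^N\|\varphi\|_\eta$ for some $\vartheta_\eta<1$.

Write $U^N\varphi(x)=\sum_{|\gamma|_\Gamma\le N}K_\gamma(x)\varphi(x+\gamma)$. Taking $\varphi$ to be the indicator of a point gives
$$f_0(x)^\eta|K_\gamma(x)|\le C_\eta\vartheta_\eta^Nf_0(x+\gamma)^\eta.$$
Thus $U^N$, acting on signed measures $\nu$ with norm $\int f_0^\eta|d\nu|$, has norm at most $C_\eta(2N+1)^k\vartheta_\eta^N$. The product rule gives
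$$d(U^N\varphi)=U^N(d\varphi)-\sum_{i<N}U^i\big(T'U^{N-1-i}\varphi\big)\,dx.$$
For $\eta\le1/6$, it follows that $V_{3\eta}(U^N\varphi)$ is at most $\|\varphi\|_\eta+V_\eta(\varphi)$ times a geometrically decreasing sequence. Summing $T^{-1}=\sum_{N\ge0}U^N$ proves (b).

(c) Put $y=(\chi_1\omega f_0)^{1/2}\varphi$ and
$$\mathcal Q(y)=\sum_d\int s_d(x)y(x)y(x+d)\,dx,\qquad s_d(x)=t_d(x)\Big\{\frac{\varrho_d(x)\,\omega(x)}{\omega(x+d)}\Big\}^{1/2}.$$
The ratio $\omega(x)/\omega(x+d)$ lies between $1$ and $\varrho_d(x)^{1/3}$. So (A.1) gives $s_d\le1$ and
$$s_d(x)+s_{-d}(x+d)\le t_d(x)\{\varrho_d(x)^{1/3}+\varrho_d(x)^{2/3}\}.$$
The condition on $\chi_1$ gives $|\langle\chi_1\omega\varphi,T\varphi\rangle-\mathcal Q(y)|\le k^2\sigma\int y^2$.

Choose $\zeta_1,\zeta_2$ with $\zeta_1^2+\zeta_2^2=1$ and Lipschitz constants $O(1/x_0)$, supported in $|x|\le x_0$ and $|x|\ge x_0/2$ respectively. Since
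$$1-\sum_i\zeta_i(x)\zeta_i(x+d)=\frac12\sum_i\{\zeta_i(x)-\zeta_i(x+d)\}^2,$$
we have $\mathcal Q(y)\ge\mathcal Q(\zeta_1y)+\mathcal Q(\zeta_2y)-Cx_0^{-2}\int y^2$.

On the support of $\zeta_1$ we have $\omega=1$, so (a) gives $\mathcal Q(\zeta_1y)\ge c_1\int(\zeta_1y)^2$. The inequality $2|ab|\le a^2+b^2$ gives
$$\mathcal Q(\zeta_2y)\ge\int\Big\{t_0-\frac12\sum_{d\ne0}t_d(\varrho_d^{1/3}+\varrho_d^{2/3})\Big\}(\zeta_2y)^2.$$
By (A.13), the term in braces exceeds a fixed positive constant on $|x|\ge x_0/2$ for all large $x_0$. Choose $x_0$ large and then $\sigma$ small. ∎
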